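\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Convex means of harmonic measure for evenly spaced slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remove from the unit disc $n$ rotated copies of a compact subset $K$ of a radius, and let $u$ be the harmonic measure of the unit circle in what remains. Which rotations make the convex integral means of $u$ smallest? Baernstein conjectured in 1987 that the copies should be evenly spaced, and proved it for $n\leq 3$. We show that the corresponding statements in space and for the heat equation are false for every $n\geq5$: they fail in flat cylinders of $\R^3$, in balls of high dimension, and at small times in the disc. For the Laplacian in the disc we prove the conjectured inequality, for every $n$, for all Green potentials that carry the same charge on each ray. We deduce the conjecture itself, for all angles, radii and convex functions, when $K$ has small capacity. The planar conjecture for general $K$ remains open.
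\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Harmonic measure, Radial slits, Dissymmetrisation, Integral means, Symmetry breaking.

\noindent\textbf{MSC Classification:} 30C85, 31A15, 31B15, 35K05.

\section{Introduction \& main results}

\subsection{Setting and objectives}

\subsubsection{Scope of the paper}
Let $\D$ be the unit disc, $\T$ its boundary and $\sigma$ the normalised arc length on $\T$. Given a compact set $K\subset(0,1]$ and distinct points $\zeta_1,\dots,\zeta_n\in\T$, we put $S=\bigcup_j\zeta_jK$ and consider the harmonic measure $u$ defined by
\begin{equation}\label{Eq:Main}
\Delta u=0\text{ in }\D\setminus S,\qquad u=0\text{ on }S,\qquad u=1\text{ on }\T.
\end{equation}
A star marks the objects attached to the evenly spaced points $\zeta_j^*=e^{2\pi ij/n}$. Baernstein \cite{Ba} conjectured that, for every $r\in(0,1)$ and every convex non-decreasing $\Phi:\R\to\R$,
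\begin{equation}\label{Eq:B}\tag{$\mathbf B$}
\int_\T\Phi\big(u(r\xi)\big)\,d\sigma(\xi)\geq\int_\T\Phi\big(u^*(r\xi)\big)\,d\sigma(\xi).
\end{equation}
The inequality makes sense for the heat equation too, and in any solid of revolution. Two questions arise. The first is its \emph{validity} in the disc beyond three slits. The second is its \emph{nature}: does it follow from rotation invariance, as the classical symmetrisation theorems do, or does it depend on planar potential theory?

We answer the second question, and part of the first.
\begin{enumerate}
\item In the disc, the inequality holds for every $n$ and every charge distribution, provided all rays carry the same one. This is Theorem \ref{Th:Linear}.
\item The charges induced by \eqref{Eq:Main} differ from ray to ray. We control the difference when $K$ has small capacity, and obtain \eqref{Eq:B} for such $K$ with no restriction on the angles. This is Theorem \ref{Th:Thin}.
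\item In space, and for the heat equation in the disc, \eqref{Eq:B} is false for every $n\geq5$, already for sets $K$ of arbitrarily small capacity. This is Theorem \ref{Th:Breaking}.
\end{enumerate}

\subsubsection{State of the art}

\paragraph{\emph{Harmonic measure of radial slits}}
The problem goes back to Gonchar, who asked whether $u(0)\geq u^*(0)$ when $K=[a,1]$; see \cite[Problem 7.45]{HL}. Dubinin \cite{Du84} proved this and introduced dissymmetrisation for the purpose. Baernstein \cite{Ba} then proposed \eqref{Eq:B} and established it for $n\leq3$. Solynin \cite{So} obtained the inequality at the origin for every $n$ when $K$ is an arbitrary interval. We refer to the survey of Betsakos \cite{Be}, and to \cite{Du23} for a related conjecture on condensers. For $n\geq4$ these results concern the value at the origin and a connected $K$. Theorem \ref{Th:Thin} deals with all convex means and allows any number of components.

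\paragraph{\emph{Extremal properties of the regular polygon}}
Cohn \& Kumar \cite{CK} proved that evenly spaced points minimise every pair energy whose kernel is a completely monotone function of the squared distance. For the Poisson kernel, the version with positive weights is due to Cheng, Gui, Hu \& Li; see \cite[Theorem 16.11]{Wa}, where it is extended to signed weights. Finite Blaschke products have been used to compare a configuration with the regular one by Ambrus, Ball \& Erd\'elyi \cite{ABE} for Chebyshev constants and by Bezrukov \cite{Bz} for Chui's problem. The result closest to Theorem \ref{Th:Linear} is \cite[Theorem 41.1]{PS}. It compares the means of order $p$, $|p|\leq n$, of the derivative of a Schwarz--Christoffel map with those for the regular polygon, and its proof also uses a map that preserves $\sigma$. Here we need all convex means, and arbitrary superpositions of kernels of different widths.

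\subsection{Mathematical statement of the problem}

\subsubsection{Potentials in the disc}
For $0<t<1$ and $\xi\in\T$ let
\[
P_t(\xi)=\frac{1-t^2}{|1-t\xi|^2}=\sum_{k\in\mathbb Z}t^{|k|}\xi^k,\qquad G(z,w)=\log\left|\frac{1-z\bar w}{z-w}\right|.
\]
Comparing Fourier coefficients gives, for $r,s\in(0,1)$ and $\xi,\zeta\in\T$,
\begin{equation}\label{Eq:Green}
G(r\xi,s\zeta)=\int_{J(r,s)}P_t(\xi\bar\zeta)\frac{dt}{2t},\qquad J(r,s):=\big[rs,\min(r/s,s/r)\big].
\end{equation}
We use the standard facts on equilibrium measures and balayage, for which we refer to \cite{PoSt}. If $F\subset\D$ is compact, the probability that Brownian motion hits $F$ before $\T$ is the Green potential $G\mu_F$ of a positive measure $\mu_F$ on $F$. It equals $1$ quasi-everywhere (q.e.) on $F$, and $\capa F:=\mu_F(F)$. Thus $u=1-G\mu_S$ when $K\subset(0,1)$. Measures with a bounded potential do not charge polar sets.

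\subsubsection{The spatial and parabolic problems}
Write $\R^d=\C\times\R^{d-2}$ and let $\T$ act by $\zeta(z,x')=(\zeta z,x')$. Let $\Omega$ be an invariant domain and $K$ a compact subset of the meridian section $\{(z,x')\in\Omega:z>0\}$. With $S=\bigcup_j\zeta_jK$, the function $u$ is defined by \eqref{Eq:Main}, with $\Omega$ and $\partial\Omega$ in place of $\D$ and $\T$. We identify $z\in\C$ with $(z,0)$, so that \eqref{Eq:B} keeps its meaning.

In the parabolic problem $\Omega=\D$, and $u$ is the value at a fixed time $T$ of the solution of $\partial_tu=\Delta u$ in $\D\setminus S$ with initial value $1$ and the boundary values of \eqref{Eq:Main}. Baernstein's problem is the limit $T\to\infty$.

\subsection{Main results}

\subsubsection{Equal charges}
Given a finite positive measure $\gamma$ on $(0,1)$ and a probability measure $\nu$ on $\T$, set
\[
U_\nu(\xi)=\iint P_t(\xi\bar\zeta)\,d\nu(\zeta)\,d\gamma(t).
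\]
Let $\nu^*$ be the uniform probability measure on the $n$-th roots of unity.

\begin{theorem}\label{Th:Linear}
Let $n\geq2$ and let $\nu$ be supported on at most $n$ points. Then, for every $\gamma$ and every convex $\Phi:\R\to\R$,
\[
\int_\T\Phi(U_\nu)\,d\sigma\geq\int_\T\Phi(U_{\nu^*})\,d\sigma.
\]
\end{theorem}

By \eqref{Eq:Green}, the restriction of a Green potential to a circle is such a superposition of Poisson kernels. This gives the following statement.

\begin{corollary}\label{Co:Green}
Let $\mu$ be a finite positive measure with compact support in $(0,1)$, and let $V(z)=\sum_j\int G(z,s\zeta_j)\,d\mu(s)$. For every $r\in(0,1)$ and every convex $\Phi$, the mean $\int_\T\Phi(V(r\xi))\,d\sigma(\xi)$ is minimal when the $\zeta_j$ are evenly spaced.
\end{corollary}

\subsubsection{Baernstein's conjecture for slits of small capacity}

\begin{theorem}\label{Th:Thin}
Let $n\geq3$ and $0<a<b<1$. There exists $\e_0=\e_0(n,a,b)>0$ such that, for every compact $K\subset[a,b]$ with $\capa K\leq\e_0$, inequality \eqref{Eq:B} holds for all distinct $\zeta_1,\dots,\zeta_n$, all $r\in(0,1)$ and all convex non-decreasing $\Phi$.
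\end{theorem}

\subsubsection{Symmetry breaking in space and for the heat equation}

\begin{theorem}\label{Th:Breaking}
There is an absolute constant $d_0$ with the following property. Let $n\geq5$, and consider one of the following problems:
\begin{enumerate}
\item[(a)] harmonic measure in $\D\times(-h,h)\subset\R^3$, with $h$ small enough;
\item[(b)] harmonic measure in the unit ball of $\R^d$, with $d\geq d_0$;
\item[(c)] the heat equation in $\D$, at a time $T$ small enough.
\end{enumerate}
Then there exist points $\zeta_1,\dots,\zeta_n$, a radius $r$ and a set $K$ such that
\begin{equation}\label{Eq:Max}
\max_{\xi\in\T}u(r\xi)<\max_{\xi\in\T}u^*(r\xi).
\end{equation}
The set $K$ is the union of two arbitrarily small $(d-1)$-dimensional discs, that is, of two segments in case \emph{(c)}. For $n=5$, case \emph{(b)} holds for all $d\geq31$.
\end{theorem}

In each case \eqref{Eq:B} fails for $\Phi(x)=(x-\max_\xi u(r\xi))_+$.

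\subsection{Some comments on our proofs -- Why is the plane different?}
The counterexamples rest on a competition between two scales. With five points or more, all the large gaps of a configuration can lie on the same side as its centre of mass. A short-range kernel leaves these gaps unprotected. A second, very wide kernel sees only the centre of mass, and fills them in. In particular, no argument that works for all solids of revolution can prove \eqref{Eq:B} for $n\geq5$.

In the disc this competition is ruled out by a family of test sets which serves all widths at once, namely the sublevel sets on $\T$ of the modulus of the Herglotz transform of $\nu$. They reduce Theorem \ref{Th:Linear} to a bound on a harmonic mean. We derive that bound from the weighted energy inequality, by the device that yields the Caro--Wei bound from the Motzkin--Straus theorem in graph theory.

\section{Proof of Theorem \ref{Th:Linear}}

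Write $\nu=\sum_{j=1}^nw_j\delta_{\zeta_j}$ with $w_j\geq0$, and define
\[
H(z)=\sum_jw_j\frac{\zeta_j+z}{\zeta_j-z},\qquad W_j(t)=\re H(t\zeta_j)=\sum_iw_iP_t(\zeta_i\bar\zeta_j).
\]
For $\nu^*$ we have $H^*(z)=(1+z^n)/(1-z^n)$, and each $W_j$ equals
\[
W^*(t)=\frac{1+t^n}{1-t^n}.
\]

\subsection{A bound on a harmonic mean}
The first lemma is the weighted energy inequality mentioned in the introduction. We prove it by linear programming, as in \cite{CK}, because Theorem \ref{Th:Thin} requires a remainder term. Let
\[
\Theta=\sum_{k=1}^{n-2}\Big|\frac1n\sum_j\zeta_j^k\Big|^2,\qquad q(t)=\frac{t^n(1-t)}{2n^2}\,\Theta\in[0,1].
\]

\begin{lemma}\label{Le:Energy}
If $y_j\geq0$ and $\sum_jy_j=1$, then $\sum_{i,j}y_iy_jP_t(\zeta_i\bar\zeta_j)\geq W^*(t)+q(t)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Energy}]
The Fej\'er kernel $F(z)=\sum_{|l|<n}(n-|l|)z^l$ is non-negative on $\T$, vanishes at the $n$-th roots of unity other than $1$, and satisfies $F(1)=n^2$ and $0<F(t)\leq n^2t^{1-n}$. On $\T$ we split
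\[
P_t=Q+R,\qquad R:=\frac{F}{F(t)}P_t\geq0.
\]
For $k\geq0$ and $l\geq1$, the $k$-th Fourier coefficient of $(t^l+t^{-l}-\xi^l-\xi^{-l})P_t(\xi)$ is $t^{k-l}-t^{|k-l|}$. Hence $Q(\xi)=\sum_{|k|\leq n-2}Q_{|k|}\xi^k$, with
\[
Q_k=\frac1{F(t)}\sum_{l=k+1}^{n-1}(n-l)(t^{k-l}-t^{l-k})\geq\frac{t^n(1-t)}{n^2}.
\]
Also $R(1)\geq t^n(1-t)$. Put $b_k=\sum_jy_j\zeta_j^k$ and $v=\sum_j(y_j-1/n)^2$. Keeping only the diagonal terms of $R$, we get
\[
\sum_{i,j}y_iy_jP_t(\zeta_i\bar\zeta_j)\geq Q_0+\frac{R(1)}n+2\sum_{k=1}^{n-2}Q_k|b_k|^2+R(1)v.
\]
For $\zeta_j=\zeta_j^*$ and $y_j=1/n$ this is an equality and the last two terms vanish, so $Q_0+R(1)/n=W^*(t)$. Finally $|\frac1n\sum_j\zeta_j^k|^2\leq2|b_k|^2+2nv$, whence $\Theta\leq2\sum_{k=1}^{n-2}|b_k|^2+2n^2v$. The last two terms are therefore at least $q(t)$.
\end{proof}

\begin{proposition}\label{Pr:Harmonic}
For every $t\in(0,1)$,
\[
\sum_j\frac{w_j}{W_j(t)}\leq\frac1{W^*(t)+q(t)}.
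\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pr:Harmonic}]
Let $X$ be the left-hand side. We apply Lemma \ref{Le:Energy} to $y_j=w_j/(XW_j)$, and use $2/(W_iW_j)\leq W_i^{-2}+W_j^{-2}$ together with the symmetry of the kernel:
\[
(W^*+q)X^2\leq\sum_{i,j}\frac{w_iw_j}{W_iW_j}P_t(\zeta_i\bar\zeta_j)\leq\sum_j\frac{w_j}{W_j^2}\sum_iw_iP_t(\zeta_i\bar\zeta_j)=X.\qedhere
\]
\end{proof}

\subsection{The test sets}
For $\lambda\in(0,\infty)$ let
\[
E_\lambda=\{\xi\in\T:|H(\xi)|<\lambda\},
\]
and put $E_0=\emptyset$, $E_\infty=\T$. Let $\omega_\lambda$ be the harmonic measure of the segment $(-i\lambda,i\lambda)$ in the right half-plane. On each vertical line it is largest on the real axis, so that
\begin{equation}\label{Eq:Omega}
\omega_\lambda(w)\leq\omega_\lambda(\re w)=\frac2\pi\arctan\frac{\lambda}{\re w}.
\end{equation}
The rational function $H$ maps $\D$ into the right half-plane, is purely imaginary on $\T$ away from its poles, and satisfies $H(0)=1$. The bounded harmonic function $\omega_\lambda\circ H$ is thus the Poisson integral of the indicator of $E_\lambda$. In particular
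\begin{equation}\label{Eq:Test}
\sigma(E_\lambda)=\omega_\lambda(1)=\sigma(E_\lambda^*),\qquad
\int_{E_\lambda}P_t(\xi\bar\zeta_j)\,d\sigma(\xi)=\omega_\lambda(H(t\zeta_j))\leq\omega_\lambda(W_j(t)).
\end{equation}
For $\nu^*$ the last inequality is an equality, since $H^*(t\zeta_j^*)$ is real. As $x\mapsto\arctan(\lambda x)$ is concave and increasing on $(0,\infty)$, Proposition \ref{Pr:Harmonic} gives
\begin{equation}\label{Eq:Key}
\sum_jw_j\,\omega_\lambda(W_j(t))\leq\omega_\lambda(W^*(t)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th:Linear}]
The set $E_\lambda$ does not depend on $t$, so we may integrate \eqref{Eq:Test} and \eqref{Eq:Key} against $\gamma$. We obtain
\[
\int_{E_\lambda}U_\nu\,d\sigma\leq\int_{E_\lambda^*}U_{\nu^*}\,d\sigma,
\]
with equality for $\lambda\in\{0,\infty\}$. Now $U_{\nu^*}(\xi)=\int P_{t^n}(\xi^n)\,d\gamma(t)$ is a non-decreasing function of $\re\xi^n$, and $|H^*(\xi)|$ is an increasing function of the same quantity. Given $\ell\in\R$, the set $\{U_{\nu^*}<\ell\}$ therefore coincides, up to a null set, with $E_\lambda^*$ for some $\lambda\in[0,\infty]$. For this $\lambda$,
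\begin{equation}\label{Eq:Hinge}
\int_\T(\ell-U_\nu)_+\,d\sigma\geq\int_{E_\lambda}(\ell-U_\nu)\,d\sigma\geq\int_{E^*_\lambda}(\ell-U_{\nu^*})\,d\sigma=\int_\T(\ell-U_{\nu^*})_+\,d\sigma.
\end{equation}
The two functions have the same mean, so \eqref{Eq:Hinge} for all $\ell$ is equivalent to the stated inequality for all convex $\Phi$.
\end{proof}

\section{Proof of Theorem \ref{Th:Thin}}

In this section $w_j=1/n$ and $\e=\capa K$. We assume $\e>0$, as otherwise $u=u^*=1$. The letters $c,C$ stand for positive constants that depend only on $n,a,b$, and $\|\cdot\|$ is the total variation norm.

Let $\mu^0=\mu_K$. Let $\mu_j$ be the restriction of $\mu_S$ to $\zeta_jK$, rotated back to $K$. For evenly spaced slits all the $\mu_j$ are equal to one measure $\mu^*$.

\subsection{Reduction to an inequality between charges}
Fix $r\in(0,1)$ and $\lambda\in(0,\infty)$, and define for $s\in[a,b]$
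\[
f_j(s)=\int_{J(r,s)}\omega_\lambda(W_j(t))\frac{dt}{2t},\qquad f^*(s)=\int_{J(r,s)}\omega_\lambda(W^*(t))\frac{dt}{2t}.
\]

\begin{proposition}\label{Pr:Charges}
There is $\e_0(n,a,b)>0$ such that, if $\e\leq\e_0$, then
\begin{equation}\label{Eq:Goal}
\sum_j\int f_j\,d\mu_j\leq n\int f^*d\mu^*.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th:Thin}]
By \eqref{Eq:Green} and \eqref{Eq:Test}, the left-hand side of \eqref{Eq:Goal} is at least $\int_{E_\lambda}(1-u(r\xi))\,d\sigma$, and the right-hand side equals $\int_{E_\lambda^*}(1-u^*(r\xi))\,d\sigma$. The resulting inequality extends to $\lambda=\infty$ by monotone convergence. Since $1-u^*(r\,\cdot)$ has the form $U_{\nu^*}$, the argument of \eqref{Eq:Hinge} yields \eqref{Eq:B} for $\Phi(x)=(x-\ell)_+$ and every $\ell$. On $[0,1]$, any convex non-decreasing $\Phi$ is, up to a constant, a uniform limit of positive combinations of these functions.
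\end{proof}

\subsection{Preliminary estimates}
For $s\in[a,b]$, the interval $J(r,s)$ has length at most $Cr(1-r)$. Its measure for $dt/(2t)$ is $\log(1/\max(r,s))$, which lies between $c(1-r)$ and $C(1-r)$. Half of this measure is carried by
\[
J'(r,s):=[rs,\min(r,s)]\subset[ar,b].
\]
Moreover $P_t(1)/n\leq W_j(t)\leq P_t(1)$, and the same holds for $W^*$. Hence, by \eqref{Eq:Omega},
\begin{equation}\label{Eq:Size}
cm\leq f_j\leq Cm\quad\text{and}\quad cm\leq f^*\leq Cm\quad\text{on }[a,b],\qquad m:=(1-r)\min(\lambda,1).
\end{equation}

Next, $\Theta$ controls the distance to a regular polygon. Let $p_k$ be the elementary symmetric functions of the $\zeta_j$. Newton's identities give $|p_k|\leq C\sqrt\Theta$ for $1\leq k\leq n-2$, while $|p_{n-1}|=|p_1|$ and $|p_n|=1$. By Rouch\'e's theorem there is $\Theta_0(n)>0$ such that, after a rotation and a relabelling,
\begin{equation}\label{Eq:Close}
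\Theta<\Theta_0\quad\Longrightarrow\quad\max_j|\zeta_j-\zeta_j^*|\leq C\sqrt\Theta\leq\frac1{n}.
\end{equation}

\begin{lemma}\label{Le:Tangent}
There are continuous functions $e_j$ on $(0,1)$, independent of $\lambda$, such that
\begin{gather}
W_j\geq W^*+e_j,\qquad\omega_\lambda(W_j)\leq\omega_\lambda(W^*)-\chi e_j,\qquad\chi:=\frac2\pi\,\frac{\lambda}{(W^*)^2+\lambda^2},\label{Eq:Tangent}\\
|e_j(t)|\leq Ct\sqrt\Theta,\qquad\sum_je_j(t)\geq c\,t^n(1-t)\Theta.\label{Eq:e}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Tangent}]
Put
\[
\tilde e_j=(W^*)^2\Big(\frac1{W^*}-\frac1{W_j}\Big)=\frac{W^*}{W_j}(W_j-W^*).
\]
With $\tilde e_j$ in place of $e_j$, the inequalities \eqref{Eq:Tangent} are the tangent line inequalities at $x=1/W^*$ for the convex function $1/x$ and the concave function $\frac2\pi\arctan(\lambda x)$. They persist if $\tilde e_j$ is decreased. We have $W^*/W_j\leq n$ and
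\[
W^*-W_j\leq W^*-\frac{P_t(1)}n=\frac1n\sum_{k=1}^{n-1}P_t(\zeta_k^*)\leq C,
\]
so $\tilde e_j\geq-C_0$ for some $C_0(n)>0$. We take $e_j=\min(\tilde e_j,n(C_0+1))$.

By Proposition \ref{Pr:Harmonic}, $\frac1n\sum_j\tilde e_j\geq W^*q/(W^*+q)\geq q/2$. If one of the $\tilde e_j(t)$ is truncated, then $\frac1n\sum_je_j(t)\geq1\geq q(t)$. This proves the second part of \eqref{Eq:e}.

For the first part, note that $|e_j|\leq\min(C,n|W_j-W^*|)$. Since $|P_t-1|\leq4t$ for $t\leq1/2$, we get $|e_j|\leq Ct$, which is enough when $\Theta\geq\Theta_0$. When $\Theta<\Theta_0$, the terms $i=j$ cancel in $W_j-W^*$. The other terms are bounded by $Ct\sqrt\Theta$, by \eqref{Eq:Close} and because $|\partial_\theta P_t(e^{i\theta})|\leq Ct$ away from $\theta=0$.
\end{proof}

Let $\beta_z$ be the balayage of $\delta_z$ onto $K$ in $\D$, so that $\|\beta_z\|=G\mu^0(z)$. Sweeping $\mu_S$ onto $\zeta_jK$ produces the equilibrium measure of $\zeta_jK$. Therefore
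\begin{equation}\label{Eq:Sweep}
\mu_j=\mu^0-\sum_{i\neq j}\int\beta_{s\zeta_i\bar\zeta_j}\,d\mu_i(s).
\end{equation}
In particular $\mu_j\leq\mu^0$.

\begin{lemma}\label{Le:Sweep}
For $\e$ small enough, $\|\mu^0-\mu^*\|\leq C\e^2$ and $\|\mu^*\|\geq\e/2$. If in addition $\Theta<\Theta_0$, then
\begin{equation}\label{Eq:Variation}
\max_j\|\mu_j-\mu^*\|\leq C\e^2\sqrt\Theta.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Sweep}]
At distance at least $c$ from $[a,b]$ we have $\|\beta_z\|\leq C\e$. The first two claims follow from \eqref{Eq:Sweep} written for $\mu^*$. For every Borel function $g$ with $|g|\leq1$, the function $z\mapsto\int g\,d\beta_z$ is harmonic in $\D\setminus K$ and bounded in modulus by $\|\beta_z\|$. Interior gradient estimates and \eqref{Eq:Close} then give
\[
\big\|\beta_{s\zeta_i\bar\zeta_j}-\beta_{s\zeta^*_{i-j}}\big\|\leq C\e\sqrt\Theta\qquad(i\neq j,\ s\in[a,b]).
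\]
Subtracting the two versions of \eqref{Eq:Sweep}, we find
\[
\max_j\|\mu_j-\mu^*\|\leq C\e^2\sqrt\Theta+C\e\max_j\|\mu_j-\mu^*\|,
\]
and the last term is absorbed when $\e$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{Pr:Charges}}
Let $L=\sum_j\|\mu^0-\mu_j\|$ be the total charge lost through the interaction of the slits.

\smallskip
\noindent\textbf{The case of a large loss.}
By \eqref{Eq:Key}, $\sum_jf_j\leq nf^*$. Using $\mu_j\leq\mu^0$, \eqref{Eq:Size} and Lemma \ref{Le:Sweep}, we obtain
\[
\sum_j\int f_j\,d\mu_j\leq n\int f^*d\mu^0-cmL\leq n\int f^*d\mu^*+Cm\e^2-cmL.
\]
So \eqref{Eq:Goal} holds if $L\geq A\e^2$, for a suitable $A=A(n,a,b)$.

From now on $L<A\e^2$. Then $\|\mu_j-\mu^*\|\leq C\e^2$, so \eqref{Eq:Variation} holds for $\Theta\geq\Theta_0$ as well. By \eqref{Eq:Tangent},
\[
n\int f^*d\mu^*-\sum_j\int f_j\,d\mu_j\geq I_1+I_2,
\]
where
\[
I_1=\sum_j\int f^*\,d(\mu^*-\mu_j),\qquad I_2=\sum_j\int_K\int_{J(r,s)}\chi e_j\,\frac{dt}{2t}\,d\mu_j(s).
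\]

\smallskip
\noindent\textbf{Lower bound on $I_1$.}
The function $f^*$ is the restriction to $[a,b]$ of the bounded Green potential $z\mapsto\int_{E_\lambda^*}G(r\xi,z)\,d\sigma(\xi)$, which is invariant under the rotation by $2\pi/n$. Sweep its measure onto $S^*$. The result consists of $n$ rotated copies of a positive measure $\eta$ on $K$, which does not charge polar sets. By \eqref{Eq:Green},
\begin{equation}\label{Eq:Eta}
f^*(s)=n\int_K\int_{J(s,s')}W^*(t)\,\frac{dt}{2t}\,d\eta(s')\qquad\text{for q.e. }s\in K.
\end{equation}
On the other hand $G\mu_S(s'\zeta_i)=1$ for every $i$ and q.e. $s'\in K$. Summing over $i$ and integrating against $\eta$ gives
\begin{equation}\label{Eq:Mass}
n\|\eta\|=n\sum_j\int_K\int_K\int_{J(s,s')}W_j(t)\,\frac{dt}{2t}\,d\mu_j(s)\,d\eta(s').
\end{equation}
For evenly spaced slits, \eqref{Eq:Eta} and \eqref{Eq:Mass} show that $\|\eta\|=\int f^*d\mu^*\geq cm\e$. Hence $I_1=n\|\eta\|-\sum_j\int f^*d\mu_j$, and the same two identities, with \eqref{Eq:Tangent}, yield
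\[
I_1\geq n\sum_j\int_K\int_K\int_{J(s,s')}e_j(t)\,\frac{dt}{2t}\,d\mu_j(s)\,d\eta(s').
\]
Write $\mu_j=\mu^*+(\mu_j-\mu^*)$. For the first part we use the lower bound in \eqref{Eq:e} on $J'(s,s')\subset[a^2,b]$. For the second we use the upper bound in \eqref{Eq:e} and \eqref{Eq:Variation}. For small $\e$ we get
\begin{equation}\label{Eq:I1}
I_1\geq\|\eta\|\,(c\e-C\e^2)\,\Theta\geq cm\e^2\Theta.
\end{equation}

\smallskip
\noindent\textbf{Lower bound on $I_2$, and conclusion.}
Let $\Lambda=\lambda/(1+\lambda^2)\leq\min(\lambda,1)$. We have $\chi\leq\Lambda$ on $(0,1)$ and $\chi\geq c\Lambda$ on $(0,b]$. We split $\mu_j$ in the same way, and recall that $J'(r,s)\subset[ar,b]$ and that $J(r,s)$ has length at most $Cr(1-r)$. This gives
\[
I_2\geq\Lambda(1-r)\,\Theta\,(c\e r^n-C\e^2r).
\]
Adding \eqref{Eq:I1}, we find constants $c_1,C_1>0$, depending only on $n,a,b$, such that
\[
I_1+I_2\geq\Lambda(1-r)\,\Theta\,\e\,\big(c_1\e+c_1r^n-C_1\e r\big).
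\]
If $r\leq c_1/C_1$, the first term in the bracket dominates the third. If $r>c_1/C_1$, the second does as soon as $\e\leq(c_1/C_1)^n$. This proves \eqref{Eq:Goal}.\qed

\section{Proof of Theorem \ref{Th:Breaking}}

Let $p_\tau$ be the Dirichlet heat kernel of $\Omega$. We set $\mathcal G=\int_0^\infty p_\tau\,d\tau$ in cases (a) and (b), and $\mathcal G=\int_0^Tp_\tau\,d\tau$ in case (c). For distinct $r,s\in(0,1)$ define
\[
k_{r,s}(\theta)=\mathcal G(re^{i\theta},s).
\]
This function is positive, even and continuous.

\subsection{The configuration}

\begin{lemma}\label{Le:Config}
Let $n\geq5$. There are distinct points $\zeta_j=e^{i\alpha_j}$, $1\leq j\leq n$, and numbers $\kappa\in(0,1)$, $\delta\in(0,\pi/n)$ such that
\begin{equation}\label{Eq:Config}
Z:=\sum_j\zeta_j\in(0,\infty),\qquad\cos\theta\leq\kappa\ \Longrightarrow\ \min_j\operatorname{dist}(\theta-\alpha_j,2\pi\mathbb Z)\leq\delta.
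\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Config}]
Take the two angles $\pm\pi/(2n)$, and $n-2$ angles with spacing $2\delta$ placed symmetrically about $\pi$. The arcs of radius $\delta$ about the latter cover $\{\cos\theta\leq\kappa\}$, where $\kappa=\cos(\pi-(n-2)\delta)$. For $\delta=\pi/n$ we have
\[
Z=2\cos\frac\pi{2n}-2\cos\frac\pi n>0,\qquad\kappa=\cos\frac{2\pi}n>0,
\]
the second inequality because $n\geq5$. Both persist when $\delta$ is slightly decreased.
\end{proof}

\subsection{A criterion for symmetry breaking}

\begin{proposition}\label{Pr:Criterion}
Assume \eqref{Eq:Config}, and suppose that for some distinct $r,s\in(0,1)$
\begin{equation}\label{Eq:Steep}
\min_{|\theta|\leq\delta}k_{r,s}(\theta)>\Big(1+\frac1\kappa\Big)N^*,\qquad N^*:=\sum_{j=1}^nk_{r,s}\Big(\frac{(2j-1)\pi}n\Big).
\end{equation}
Then \eqref{Eq:Max} holds for a union $K$ of two arbitrarily small discs.
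\end{proposition}

We need the classical first-order effect of a small obstacle. For $y\in(0,1)$, let $F_\rho(y)$ be the closed $(d-1)$-dimensional disc of centre $y$ and radius $\rho$ in the meridian section. Let $c_\rho(y)$ be its capacity for the kernel $\int_0^\infty p_\tau\,d\tau$. As $\rho\to0$, it is asymptotic to a constant multiple of $\rho^{d-2}$ if $d\geq3$, and of $1/\log(1/\rho)$ if $d=2$. For a compact set $F$, let $h_F(x)$ be the probability that Brownian motion with generator $\Delta$, started at $x$, hits $F$ before leaving $\Omega$ and, in case (c), before time $T$. Thus $u=1-h_S$.

\begin{lemma}\label{Le:Small}
As $\rho\to0$, $h_{F_\rho(y)}/c_\rho(y)\to\mathcal G(\cdot,y)$ locally uniformly in $\Omega\setminus\{y\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Small}]
Let $\mu$ be the equilibrium measure of $F=F_\rho(y)$. In cases (a) and (b) we have $h_F=\mathcal G\mu$, and the claim follows from the continuity of $\mathcal G$ off the diagonal.

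In case (c), put $V_t=\int_0^tp_\tau\mu\,d\tau=V_\infty-p_tV_\infty$. As $F$ is a segment, $V_\infty$ is continuous and equal to $1$ on $F$. So $V$ is continuous, solves the heat equation off $F$, and vanishes on $\T$ and at $t=0$. On $F$ we have $V_t\leq1$ for all $t$, and $V_t\geq1-C(t_0)c_\rho(y)$ for $t\geq t_0>0$, where $C(t_0)=\sup\int_{t_0}^\infty p_\tau\,d\tau<\infty$. For small $\rho$ the maximum principle gives
\[
V_T\leq h_F\leq\frac{V_{T+t_0}}{1-C(t_0)c_\rho(y)}.
\]
We divide by $c_\rho(y)$, let $\rho\to0$, and then let $t_0\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Criterion}]
\textbf{The short-range kernel.}
Let $N(\theta)=\sum_jk_{r,s}(\theta-\alpha_j)$. Then
\begin{equation}\label{Eq:Fill}
\min_\theta\Big(N(\theta)+\frac{N^*}\kappa\cos\theta\Big)>N^*.
\end{equation}
Indeed, if $\cos\theta\geq\kappa$ this follows from $N>0$, and if $\cos\theta\leq\kappa$ it follows from \eqref{Eq:Config} and \eqref{Eq:Steep}.

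\smallskip
\noindent\textbf{The wide kernel.}
The function $\mathcal G(r,\cdot)$ is smooth near the origin. By rotation and reflection invariance,
\[
k_{r,y}(\theta)=\mathcal G(r,ye^{-i\theta})=\mathcal G(r,0)+gy\cos\theta+O(y^2)\qquad(y\to0),
\]
where $g$ is the derivative of $\mathcal G(r,\cdot)$ at $0$ in the direction $\re z$. Let $x\mapsto\hat x$ be the reflection in $\{\re z=0\}$. Then $p_\tau(r,x)-p_\tau(r,\hat x)$ is the Dirichlet heat kernel of $\Omega\cap\{\re z>0\}$. By Hopf's lemma its inner normal derivative at $x=0$ is positive. Integrating in $\tau$ shows that $g>0$.

Put $M=N^*/(\kappa gyZ)$ and
\[
U(\theta)=\sum_j(k_{r,s}+Mk_{r,y})(\theta-\alpha_j),
\]
and define $U^*$ in the same way, with the same $M$, for the angles $2\pi j/n$. Since $\sum_j\cos(\theta-\alpha_j)=Z\cos\theta$ and $\sum_j\zeta_j^*=0$,
\begin{align*}
U(\theta)&=nM\mathcal G(r,0)+N(\theta)+\frac{N^*}\kappa\cos\theta+O(y),\\
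U^*(\pi/n)&=nM\mathcal G(r,0)+N^*+O(y).
\end{align*}
By \eqref{Eq:Fill}, we can fix $y<\min(r,s)$ so small that
\begin{equation}\label{Eq:Gap}
\min_\theta U(\theta)>U^*(\pi/n).
\end{equation}

\smallskip
\noindent\textbf{From point charges to slits.}
Let $K=F_\rho(s)\cup F_{\rho'}(y)$, where the radii depend on a parameter $\e\to0$ in such a way that $c_\rho(s)\sim\e$ and $c_{\rho'}(y)\sim M\e$. The set $S$ has $2n$ components, which stay at a positive distance from each other and from the circle $r\T$. The Bonferroni inequalities and the strong Markov property give
\[
0\leq\sum_Fh_F-h_S\leq\sum_{F\neq F'}h_F\,\sup_Fh_{F'},
\]
where $F,F'$ range over these components. By Lemma \ref{Le:Small} the right-hand side is $O(\e^2)$ on $r\T$, and
\[
u(re^{i\theta})=1-\e U(\theta)+o(\e)
\]
uniformly in $\theta$. In the same way $u^*(re^{i\pi/n})=1-\e U^*(\pi/n)+o(\e)$. For small $\e$, \eqref{Eq:Max} follows from \eqref{Eq:Gap}.
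\end{proof}

\subsection{Verification of the criterion}

\begin{proof}[Proof of Theorem \ref{Th:Breaking}]
It remains to check \eqref{Eq:Steep}. All the angles that occur in $N^*$ are at distance at least $\pi/n>\delta$ from $2\pi\mathbb Z$.

\smallskip
\noindent\textbf{Case (a).}
On the middle plane, the Green function of the slab $\C\times(-1,1)$ is
\[
\frac1{2\pi}\sum_{l\geq1,\ l\text{ odd}}K_0\Big(\frac{l\pi}2|z-w|\Big),
\]
where $K_0$ is the Macdonald function. It decreases with $|z-w|$, and its logarithm is asymptotic to $-\pi|z-w|/2$ at infinity. With $s=r+1$ we have $|re^{i\theta}-s|\sim2r\sin(\theta/2)$ as $r\to\infty$, for $0<\theta\leq\pi$. So \eqref{Eq:Steep} holds in the slab for some large $r$, which we fix. As $R\to\infty$, the Green functions of $R\D\times(-1,1)$ with pole $s$ increase to that of the slab, uniformly on $r\T$. Hence \eqref{Eq:Steep} holds in these cylinders for all large $R$, and we rescale by $h=1/R$.

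\smallskip
\noindent\textbf{Case (c).}
Take $r=1/2$ and $s=1/4$. Since $\D$ is convex, Varadhan's formula \cite{Va} states that $4\tau\log p_\tau(z,w)\to-|z-w|^2$ as $\tau\to0$, locally uniformly in $\D\times\D$. Integrating in $\tau$, we get $4T\log k_{r,s}(\theta)\to-|re^{i\theta}-s|^2$ as $T\to0$, uniformly in $\theta$. The distance $|re^{i\theta}-s|$ is strictly increasing on $[0,\pi]$, so \eqref{Eq:Steep} holds for all small $T$.

\smallskip
\noindent\textbf{Case (b).}
Up to a constant factor, the Green function of the ball is
\[
|x-x'|^{2-d}-\big(|x-x'|^2+(1-|x|^2)(1-|x'|^2)\big)^{(2-d)/2}.
\]
As $s\to1$, $k_{r,s}(\theta)/(1-s)$ thus converges uniformly to a positive multiple of $|re^{i\theta}-1|^{-d}$. Letting then $r\to1$, we see that it suffices to check \eqref{Eq:Steep} for the kernel $|\sin(\theta/2)|^{-d}$. Each term of the following sum is at most $1$, so the sum is bounded by its value for $d=2$:
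\[
\sum_{j=1}^n\left|\frac{\sin(\pi/2n)}{\sin((2j-1)\pi/2n)}\right|^d\leq n^2\sin^2\frac\pi{2n}<\frac52.
\]
It is therefore enough that
\begin{equation}\label{Eq:Dimension}
\left(\frac{\sin(\pi/2n)}{\sin(\delta/2)}\right)^d\geq\frac52\Big(1+\frac1\kappa\Big).
\end{equation}
For each $n\geq5$ this holds for all large $d$, by Lemma \ref{Le:Config}.

To make the threshold independent of $n$, we use another configuration when $n$ is large. Divide the arc from $85^\circ$ to $275^\circ$ into $\lceil0.58\,n\rceil$ equal parts and take their midpoints. Place the other points symmetrically within $1^\circ$ of $0$. We may take $\kappa=\cos85^\circ$ and $\delta=0.91\,\pi/n$, and
\[
\liminf_{n\to\infty}\frac Zn\geq0.42\cos1^\circ-0.58\,\frac{\sin95^\circ}{95\pi/180}>0.07.
\]
So \eqref{Eq:Config} holds for large $n$, and the ratio in \eqref{Eq:Dimension} tends to $1/0.91$. One threshold serves all these $n$, and finitely many values of $n$ remain. This gives $d_0$.

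Finally, for $n=5$ take the angles $\pm10^\circ$, $\pm117^\circ$ and $180^\circ$. Then $Z>0.06$, and \eqref{Eq:Config} holds with $\kappa=\cos85^\circ$ and $\delta=32^\circ$. We have $\sin18^\circ/\sin16^\circ>1.12$ and $1.12^{31}>33>\frac52(1+1/\kappa)$, so \eqref{Eq:Dimension} holds for $d\geq31$.
\end{proof}

\section{Conclusion}
For slits of small capacity and $n\geq5$, inequality \eqref{Eq:B} is true for harmonic measure in the disc, and false in flat cylinders, in high-dimensional balls and for the heat equation at small times. A proof of Baernstein's conjecture for general $K$ will therefore have to use some property of the planar Laplacian that these problems lack, as Theorem \ref{Th:Linear} does. We have not obtained such a proof. We also do not know whether \eqref{Eq:B} holds in the ball of $\R^3$, or whether its spatial and parabolic versions hold for four slits.

\end{document}
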